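# Vertex Recoloring Beyond Bipartite Graphs: Colors versus Competitive Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online vertex recoloring, the edges of a $k$-colorable graph on $n$ vertices arrive one by one. The algorithm must keep the coloring proper, and it pays for every change of color. For $k=2$ the competitive ratio is $\Theta(\log n)$. We study arbitrary $k$, with no further assumption on the graph, when the algorithm may use $c\ge k$ colors.

We give a deterministic algorithm with competitive ratio $n^{O(\log k/\log c)}\log^3 n$. Thus, for fixed $k$ and $\epsilon>0$, a constant number of colors gives ratio $n^\epsilon$, and the number of colors and the ratio can both be $2^{O(\sqrt{\log n})}$. We also prove two lower bounds. For $k\ge\log^3 n$, the exponent $\log k/\log c$ is optimal up to a factor $O(\log\log n)$. Already for $k=3$, every deterministic algorithm with polylogarithmically many colors has ratio $n^{1/(\log\log n)^{O(1)}}$ or worse, in sharp contrast with the bipartite case. Our algorithm is not restricted in running time, and the lower bounds are unconditional.

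## 1 Introduction

**Motivation.** Azar, Machluf, Patt-Shamir and Touitou [4] introduced vertex recoloring to model the migration of jobs between $k$ machines when conflicts between jobs are discovered online. They determined the competitive ratio for bipartite graphs and for $(\Delta+1)$-coloring. Patt-Shamir, Rosén and Umboh [17] asked what the online algorithm gains from additional machines, and answered for bipartite graphs of bounded bond size.

Both papers confine themselves to graphs that are easy to color offline. This leaves the general problem open as soon as there are three machines. One obstacle is NP-hardness. Competitive analysis is concerned with a different obstacle, ignorance of the future, and its effect was not known either. In particular, it was conceivable that a few extra colors give a polylogarithmic ratio on all 3-colorable graphs. It was also conceivable that the ratio stays nearly linear. We show that neither is true.

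**Our results.** Let $R_k(n,c)$ be the best competitive ratio of a deterministic algorithm that uses $c$ colors in total, measured against the offline optimum with $k$ colors.

**Theorem 1.** *For all integers $k\ge2$ and $t\ge1$ there is a deterministic algorithm that uses $tk^t$ additional colors and has competitive ratio $O(t^2n^{5/t}\log n)$. Consequently, for $c\ge 2k$,*
$$R_k(n,c)\le n^{O(\log k/\log c)}\cdot\log^3 n .$$

For $k\ge3$, we know of no earlier bound of $o(n)$ on the ratio that uses $n^{o(1)}$ colors. The next theorem shows that the behavior of the bipartite case is lost at $k=3$.

**Theorem 2.** *There is an absolute constant $a$ such that, for large $n$ and $3\le k\le c\le 2^{(\log n)^{1/500}}$,*
$$R_k(n,c)\ge n^{\Omega(1/(\log^{a}c\,\cdot\,\log\log n))}.$$

The proof gives $a=144$; we have not optimized the constants. For fixed $k\ge3$ and $\log n\le c\le2^{(\log n)^{1/500}}$, Theorems 1 and 2 together give
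$$R_k(n,c)=n^{1/(\log c)^{\Theta(1)}}.$$
For larger $k$, we determine the exponent up to a factor $O(\log\log n)$.

**Theorem 3.** *For large $n$ and $c\ge k\ge\log^3 n$,*
$$R_k(n,c)\ge \frac1{8c^2}\,n^{\Omega(\log k/(\log c\,\cdot\,\log\log n))}.$$

Balancing the two resources, with $t=\lceil\sqrt{\log n/\log k}\,\rceil$ in Theorem 1, gives the following.

**Corollary 4.** *Let $n$ be large and $k\le n$. The least possible value of $\max\{c,R_k(n,c)\}$ is*

- *at most $2^{O(\sqrt{\log n\log k})}$ for all $k\ge2$;*
- *at least $2^{(\log n)^{1/500}}$ for $k\ge3$;*
- *at least $2^{\Omega(\sqrt{\log n\log k/\log\log n})}$ for $k\ge\log^3n$.*

Both lower bounds also hold for randomized algorithms against an adaptive adversary.

**Our techniques.** The algorithm maintains a distribution over the proper $k$-colorings of the current graph. It chooses the distribution whose matrix of collision probabilities has maximum von Neumann entropy. A product of $t$ samples separates all pairs of small collision probability. Hence any *matching* of new monochromatic edges reduces the entropy in proportion to its size. This bounds the total number of conflicts by $n^{1+O(1/t)}$, up to logarithmic factors, however many edges arrive. A hierarchy of buckets then repairs each conflict cheaply.

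The lower bounds insert, round after round, a large matching inside a color class of the algorithm. The difficulty is to keep the graph colorable. For Theorem 2, the vertices are points of a high-dimensional torus with many nearly orthogonal characters, each of which defines a 3-coloring. We show that every dense set of vertices contains a large matching that is proper for all but a few of these colorings. This resembles a junta theorem, but there are far more characters than dimensions, so the usual hypercontractive argument is unavailable. We use the decay of Fisher information along the heat flow instead.

**Related work.** For general $k$ and no additional colors, Azar et al. [4] prove a deterministic lower bound of $\Omega(k\log(n/k))$. Rajaraman and Wasim [18] study recoloring with capacities. Barba et al. [6] and Solomon and Wein [19] trade colors for recolorings in dynamic graphs, using an oracle for static coloring. Their bounds are per update. As there may be $\Theta(n^2)$ edges, these bounds do not give a sublinear competitive ratio. If vertices arrive online and recoloring is forbidden, 3-colorable graphs require $n^{1/(\log^*n+O(1))}$ colors [9]. Finally, a recent preprint shows that coloring 3-colorable graphs with any constant number of colors is NP-hard [16], so one should not expect a polynomial-time version of Theorem 1.

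Several of our ingredients are borrowed.

- The buckets follow [6], and the reduction to a vertex cover follows [4, 17].
- Products of $t$ colorings are used for random-order streams by Assadi, Sundaresan and Yazdanyar [2].
- Von Neumann entropy is a standard potential in online learning and optimization [1, 14, 20].
- Theorem 3 uses the geometry of nearly antipodal points and random caps from [10, 15].
- Theorem 2 is inspired by the junta theorems of Friedgut [13] and Austin [3], and by the coloring gadgets of Dinur, Mossel and Regev [8].

Our adversaries build ordered Ruzsa–Szemerédi graphs [7]. For constant $c$, the bound $n^{\Omega(1/\log\log n)}$ of Theorem 2 has the same form as in the construction of Fischer et al. [11].

**Paper organization.** Section 2 fixes the model and notation. Section 3 proves Theorem 1. Section 4 proves Theorem 3 and then Theorem 2. Section 5 lists the remaining gaps.

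## 2 Problem Statement and Notation

**Problem statement.** We use the model of [17]. An instance consists of a set $V$ of $n$ vertices, an initial coloring $\chi_0:V\to[k]$, and a sequence of edges $e_1,\dots,e_\ell$. Let $G_i=(V,\{e_1,\dots,e_i\})$. The final graph $G_\ell$ is $k$-colorable.

After each edge $e_i$, the algorithm outputs a proper coloring of $G_i$. It may use the $k$ *basic* colors and $c-k$ *special* colors, and each change of a vertex's color costs 1. The optimum $\mathrm{OPT}$ is the least Hamming distance between $\chi_0$ and a proper coloring of $G_\ell$ with basic colors. The competitive ratio is the worst-case ratio between the algorithm's cost and $\mathrm{OPT}$.

If special colors cost up to $D\ge1$, as in [17], our upper bound grows by a factor of at most $D$ and our lower bounds remain valid.

**Additional notation.** We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. Throughout, $Z$ is a standard Gaussian vector. We use Gaussian concentration [5] in the following form: if $f$ is $L$-Lipschitz, then
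$$\mathbb E\,e^{f(Z)}\le e^{\mathbb Ef(Z)+L^2/2},\qquad\text{and hence}\qquad \Pr[f(Z)\le \mathbb Ef(Z)-r]\le e^{-r^2/2L^2}.\tag{1}$$

## 3 The Upper Bound

We first bound the total number of recolorings on a graph with $N\ge2$ vertices, ignoring the initial coloring. At the end of the section we reduce to the case $N=O(\mathrm{OPT})$.

### 3.1 Algorithm $\mathcal E$: Specification

Set $\eta=N^{-2/t}$ and $B=\lceil N^{1/t}\rceil$. For a $k$-coloring $f$, let $X^f$ be the $N\times N$ matrix whose $(u,v)$ entry is 1 if $f(u)=f(v)$ and 0 otherwise. Let
$$\mathcal K_i=\operatorname{conv}\{X^f: f\text{ is a proper $k$-coloring of }G_i\}.$$
These sets are nonempty, compact and nested. Their members are positive semidefinite with unit diagonal.

Define $\Phi(X)=\operatorname{tr}(X\ln X)$, with $0\ln 0=0$. The eigenvalues of $X\in\mathcal K_i$ sum to $N$, so $0\le\Phi(X)\le N\ln N$. Let $X_i$ minimize $\Phi$ over $\mathcal K_i$, and put $\Phi_i=\Phi(X_i)$.

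**Lemma 5.** *There is a proper coloring $h_i$ of $G_i$ with $k^t$ colors such that $h_i(u)=h_i(v)$ implies $X_i(u,v)\ge\eta$.*

*Proof.* The matrix $X_i$ is the mean of $X^f$ under some distribution on proper colorings. Draw $f_1,\dots,f_t$ independently from it and let $h_i=(f_1,\dots,f_t)$. A pair with $X_i(u,v)<\eta$ is monochromatic with probability less than $\eta^t=N^{-2}$. By a union bound, some outcome has no such monochromatic pair. ∎

Fix such an $h_i$ as a function of $G_i$. The algorithm is as follows.

> **Algorithm $\mathcal E$**
>
> **State.** A partition of the vertices into levels $0,\dots,t-1$, and a counter $I$, initially 0. At step 0, call `insert` on every vertex.
>
> **Action.** Upon the arrival of $e_i=(u,v)$: if $u$ and $v$ have the same color, remove both from their level, and call `insert`$(u)$ and `insert`$(v)$. We call $e_i$ a *conflict* of that level.
>
> **Procedure** `insert`$(v)$, at step $i$:
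> 1. Increase $I$ by 1. Let $j\le t-1$ be the largest integer such that $B^j$ divides $I$.
> 2. Move $v$ and all vertices of levels $0,\dots,j-1$ to level $j$.
> 3. *Rebuild* level $j$: give each of its vertices $w$ the color $(j,h_i(w))$.

### 3.2 Analysis

The algorithm uses $tk^t$ colors, and its coloring is proper. Indeed, different levels have disjoint palettes, and a level is properly colored when it is rebuilt. Between rebuilds, a level gains no vertices and loses both endpoints of each monochromatic edge.

The key step is that a matching of conflicts raises $\Phi$ in proportion to its size.

**Lemma 6.** *Let $s\le s'$, and let $M$ be a matching in $G_{s'}$ such that $X_s(u,v)\ge\eta$ for all $(u,v)\in M$. Then $\Phi_{s'}-\Phi_s\ge\eta^2|M|/4$.*

*Proof.* We begin with an instance of Klein's inequality. Let $X,Y$ be positive semidefinite matrices of equal trace, with the range of $X$ contained in that of $Y$. Denote their eigenpairs by $(\lambda_a,p_a)$ and $(\mu_b,q_b)$. Since $\lambda\ln(\lambda/\mu)-\lambda+\mu\ge(\sqrt\lambda-\sqrt\mu)^2$,
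$$\operatorname{tr}X(\ln X-\ln Y)=\sum_{a,b}\langle p_a,q_b\rangle^2\Big(\lambda_a\ln\frac{\lambda_a}{\mu_b}-\lambda_a+\mu_b\Big)\ge\|\sqrt X-\sqrt Y\|_F^2 .$$

Now let $X=X_s$, $X'=X_{s'}$ and $Y=(X+X')/2$. As $Y\in\mathcal K_s$, we have $\Phi(Y)\ge\Phi(X)$. Therefore
$$\begin{aligned}\Phi(X')-\Phi(X)&\ge\Phi(X)+\Phi(X')-2\Phi(Y)\\&\ge\|\sqrt X-\sqrt Y\|_F^2+\|\sqrt{X'}-\sqrt Y\|_F^2\ \ge\ \tfrac12\|\sqrt X-\sqrt{X'}\|_F^2 .\end{aligned}$$

Let $x_u$ and $x'_u$ be the columns of $\sqrt X$ and $\sqrt{X'}$, which are unit vectors, and let $\delta_u=|x_u-x'_u|$. For $(u,v)\in M$ we have $X'(u,v)=0$, so
$$\eta\le\langle x_u,x_v\rangle-\langle x'_u,x'_v\rangle\le\delta_u+\delta_v .$$
Squaring and summing over the matching gives $\eta^2|M|\le2\sum_u\delta_u^2=2\|\sqrt X-\sqrt{X'}\|_F^2$. ∎

**Lemma 7.** *Algorithm $\mathcal E$ makes $O(t^2N^{1+5/t}\log N)$ color assignments in total.*

*Proof.* Fix a level. Consider a rebuild of it at step $s$, and let $s'$ be the step of its next rebuild, or the last step if there is none. The conflicts of this level in between form a matching in $G_{s'}$, because their endpoints leave the level. Each of them is monochromatic under $h_s$. By Lemmas 5 and 6, there are at most $4(\Phi_{s'}-\Phi_s)/\eta^2$ of them.

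These bounds telescope, so each level has at most $4N\ln N/\eta^2$ conflicts overall. The final value of the counter therefore satisfies
$$I\le N+8tN^{1+4/t}\ln N .$$

Level $j$ is rebuilt at most $I/B^j$ times, and it holds at most $B^{j+1}$ vertices. For $j<t-1$, this is because all its vertices were inserted after the counter was last a multiple of $B^{j+1}$. For $j=t-1$, it is because $N\le B^t$. The total number of assignments is thus at most $tBI$. ∎

**Proof of Theorem 1.** Maintain a set $U$, initially empty. When an edge arrives whose endpoints are both outside $U$ and have the same initial color, add both to $U$. These edges form a matching that is monochromatic under $\chi_0$, so $|U|\le2\,\mathrm{OPT}$.

Vertices outside $U$ keep their initial colors. To color $U$, run $\mathcal E$ with special colors on $N$ initially isolated slots, where $N$ is the least power of two with $N\ge|U|$. A vertex that joins $U$ occupies a free slot and takes that slot's color from then on. All edges inside $U$ are fed to $\mathcal E$. When $N$ doubles, start a new copy of $\mathcal E$ and feed it all these edges again.

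The resulting coloring is proper. Each copy costs at most $N$ plus the bound of Lemma 7. The costs grow geometrically, and the last value of $N$ is at most $\min\{4\,\mathrm{OPT},2n\}$. The total cost is therefore $O(t^2n^{5/t}\log n)\cdot\mathrm{OPT}$.

For the second statement, note that $k+tk^t\le(2k)^t$, and take $t=\lfloor\min\{\log c/\log(2k),\ \log n\}\rfloor$. ∎

## 4 Lower Bounds

Both adversaries use $N\le n$ vertices and leave the others isolated. They play in rounds. In each round, the adversary picks a matching that is monochromatic under the algorithm's current coloring, and presents its edges.

**Fact 8.** *If the adversary can play $T$ rounds, each with at least $\beta N$ edges, while keeping the graph $k$-colorable, then the competitive ratio is at least $\beta T$.*

*Proof.* In each round, the algorithm recolors an endpoint of every edge of the matching. On the other hand, $\mathrm{OPT}\le N$. ∎

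### 4.1 Graphs of Large Chromatic Number

**Proof of Theorem 3.** Let $m$ be the largest integer with $N=m^m\le n$, so $m=\Theta(\log n/\log\log n)$. The vertices are the points of the grid of spacing $1/m$ in $\mathbb R^m/\mathbb Z^m$. Define the unit vectors
$$e(x)=m^{-1/2}(e^{2\pi ix_1},\dots,e^{2\pi ix_m})\in\mathbb C^m\cong\mathbb R^{2m}.$$
The map $e$ is $(2\pi/\sqrt m)$-Lipschitz, and $e(x+b)=-e(x)$ for $b=(\frac12,\dots,\frac12)$.

Let $r^2=\ln(2c)$ and $\theta^2=1000r^2/m$. We prove that the ratio is at least $k^{1/\theta^2}/(8c^2)$, which is the claimed bound. We may assume $\theta<1$. Call two vertices $x,y$ *opposite* if $|e(x)+e(y)|\le\theta$.

*Every set $A$ of at least $N/2c$ vertices contains an opposite pair.* Let $\hat A$ be the union of the grid cubes centered in $A$, and let $f$ be the distance from $\hat A$. The uniform measure on the torus is the image of the Gaussian measure under a $(2\pi)^{-1/2}$-Lipschitz map. Since $f$ vanishes on a set of measure at least $1/2c>e^{-\pi r^2}$, inequality (1) gives $\mathbb Ef<r$. Hence $\{f<2r\}$ has measure greater than $1/2$, and it meets its own translate by $b$. Rounding to the grid, we get $x,y\in A$ such that $y$ is within $4r+1\le5r$ of $x+b$. Then $|e(x)+e(y)|\le10\pi r/\sqrt m\le\theta$.

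In each of $T=\lfloor k^{1/\theta^2-1}\rfloor$ rounds, the adversary presents a maximal matching of opposite pairs in the largest color class. This matching has at least $N/4c$ edges. The final graph has maximum degree at most $T$.

*The final graph is $k$-colorable.* Let $\tau^2=\frac12\ln k$, and call a vertex $x$ *high* if $\langle Z,e(x)\rangle\ge\tau$. For large $k$, a vertex is high with probability at least $k^{-1/2}$. Both ends of an edge are high with probability at most $e^{-2\tau^2/\theta^2}=k^{-1/\theta^2}$.

The high vertices with no high neighbor form an independent set. It contains any given vertex with probability at least $k^{-1/2}-1/k\ge k^{-1/2}/2$. Take $k$ independent samples of this set. They miss a given vertex with probability at most $e^{-\sqrt k/2}<1/n$, so with positive probability they cover all vertices.

By Fact 8, the ratio is at least $T/4c\ge k^{1/\theta^2}/(8c^2)$. ∎

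### 4.2 Three-Colorable Graphs: The Construction

The preceding proof repairs the failures of one random independent set by taking many more. With only three colors, we instead need a single coloring that is proper on every edge. We fix the parameters
$$C=1000\ln c,\qquad\varepsilon=C^{-72},\qquad p=\exp(-C^{313}).$$

**Lemma 9.** *For every sufficiently large odd $m$ there is a lattice $\Lambda\supseteq\mathbb Z^m$ whose dual $\Lambda^*\subseteq\mathbb Z^m$ has the following properties.*

1. *Every nonzero $h\in\Lambda^*$ has $|h|^2>m/36$.*
2. *$\Lambda^*$ contains a set $H\subseteq\{\pm1\}^m$ with $|H|\ge e^{\varepsilon^2m/2}/32$ and $|\langle h,h'\rangle|\le\varepsilon m$ for all distinct $h,h'\in H$.*

*Proof.* Take a prime $q\in[2^{m/2},2^{m/2+1}]$ and a uniformly random $w\in\mathbb Z_q^m$. Let $\Lambda=\mathbb Z^m+\mathbb Zw/q$, so that $\Lambda^*=\{h\in\mathbb Z^m:\langle h,w\rangle\equiv0\bmod q\}$.

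The number of integer vectors with $|h|^2\le m/36$ is at most $e^{m/9}(\sum_{j\in\mathbb Z}e^{-4j^2})^m\le2^{m/4}$. Each nonzero one lies in $\Lambda^*$ with probability $1/q$. So property 1 fails with probability at most $2^{-m/4}$.

Consider the $2^{m-1}$ sign vectors with first coordinate $+1$. They are pairwise linearly independent modulo $q$, so their memberships in $\Lambda^*$ are pairwise independent. Let $Y$ count the members, and let $\mu=\mathbb EY=2^{m-1}/q$. By Chebyshev's inequality, $Y\ge\mu/2$ except with probability $4/\mu$.

Let $E$ count the pairs of members with $|\langle h,h'\rangle|>\varepsilon m$. Hoeffding's inequality gives $\mathbb E E\le\mu^2e^{-\varepsilon^2m/2}$, so $E\le2\mu^2e^{-\varepsilon^2m/2}$ with probability at least $1/2$.

Fix $w$ for which all three good events occur. By Turán's theorem, there are at least $Y^2/(2E+Y)\ge e^{\varepsilon^2m/2}/32$ members that span none of the counted pairs. ∎

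**The torus.** Let $\mathbb T=\mathbb R^m/\sqrt m\Lambda$, with its uniform probability measure. Let $\mathcal G=H/\sqrt m$ and $b=\sqrt m(\frac12,\dots,\frac12)$. Then:

- $\mathcal G$ consists of unit vectors whose pairwise inner products are at most $\varepsilon$ in absolute value.
- For $g\in\mathcal G$, the map $x\mapsto\langle g,x\rangle\bmod1$ is well defined on $\mathbb T$. Since $m$ is odd, $\langle g,b\rangle\equiv\frac12\pmod 1$.
- The nonzero eigenvalues of $-\Delta$ on $\mathbb T$ are $4\pi^2|h|^2/m>1$, for nonzero $h\in\Lambda^*$. This gives the Poincaré inequality $\operatorname{Var}f\le\int|\nabla f|^2$.

**The vertices.** Tile $\mathbb R^m/\sqrt m\,\mathbb Z^m$ by $N=(12m)^m$ cubes of side $\sqrt m/(12m)$. The vertices are the centers of these cubes. The projection from $\mathbb R^m/\sqrt m\,\mathbb Z^m$ onto $\mathbb T$ preserves the uniform measure. Moving a point to the center of its cube changes each $\langle g,\cdot\rangle$ by at most $1/24$.

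**Definition 10.** *For a nonempty $\Gamma\subseteq\mathcal G$, two vertices $x,y$ are $\Gamma$-compatible if $\langle g,y-x\rangle\bmod1\in[\frac13,\frac23]$ for all $g\in\Gamma$.*

Any $g\in\Gamma$ defines a 3-coloring $x\mapsto\lfloor3(\langle g,x\rangle\bmod1)\rfloor$ that separates all $\Gamma$-compatible pairs. The next proposition lets the adversary play a round while giving up few of these colorings.

**Proposition 11.** *Let $J=2p^{-2}\ln c$. Let $\Gamma_0\subseteq\mathcal G$ have more than $J$ elements, and let $A$ be a set of at least $N/c$ vertices. Then there is $\Gamma\subseteq\Gamma_0$ with $|\Gamma_0\setminus\Gamma|\le J$ such that $A$ contains a matching of at least $|A|/20$ pairs, all $\Gamma$-compatible.*

We prove it in Section 4.4, after two analytic lemmas.

### 4.3 Two Lemmas on the Heat Flow

Fix a nonempty $\Gamma\subseteq\mathcal G$, and define
$$\|z\|_\Gamma=\max_{g\in\Gamma}|\langle g,z\rangle|,\qquad\|v\|_*=\inf\Big\{\sum_{g\in\Gamma}|a_g|:v=\sum_{g\in\Gamma}a_gg\Big\}.$$
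These satisfy
$$\|v\|_\Gamma\le|v|\le\|v\|_*\qquad\text{and}\qquad|v|^2\le\|v\|_*\|v\|_\Gamma.\tag2$$
Call $F:\mathbb T\to\mathbb R$ *$\Gamma$-Lipschitz* if $|F(x+z)-F(x)|\le C\|z\|_\Gamma$ for all $x$ and $z$. By duality, such a function has $\|\nabla F\|_*\le C$ almost everywhere.

**Fact 12.** *If $|v|\le B$ and $\varepsilon\le\tau^2/2B^2$, then at most $2B^2/\tau^2$ vectors $g\in\Gamma$ have $|\langle g,v\rangle|\ge\tau$.*

*Proof.* Suppose there are $r$ such vectors. Sum them with suitable signs and apply Cauchy–Schwarz. This gives $(r\tau)^2\le B^2(r+\varepsilon r^2)\le B^2r+r^2\tau^2/2$. ∎

Let $P_sf(x)=\mathbb Ef(x+\sqrt sZ)$ be the heat semigroup. For a probability density $\sigma$ on $\mathbb T$, let $\operatorname{Ent}\sigma=\int\sigma\ln\sigma$ and $I(\sigma)=\int\sigma|\nabla\ln\sigma|^2$. We use the de Bruijn and Bakry–Émery identities on a flat torus [5]. For $\sigma_s=P_s\sigma$ and $s>0$,
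$$\frac d{ds}\operatorname{Ent}\sigma_s=-\frac12I(\sigma_s),\qquad\frac d{ds}I(\sigma_s)=-\int\sigma_s\|\nabla^2\ln\sigma_s\|_F^2.\tag3$$
The Poincaré inequality, applied to $\sqrt\sigma$, gives
$$I(\sigma)\ge4\Big(1-\big(\textstyle\int\sqrt\sigma\big)^2\Big).\tag4$$
We also use the standard bound $d_{TV}(\sigma,\sigma')^2\le1-(\int\sqrt{\sigma\sigma'})^2$.

For $\tau>0$, fix a smooth, odd, nondecreasing function $\phi_\tau$ that vanishes on $[-\tau,\tau]$, equals 1 on $[2\tau,\infty)$, and has derivative at most $2/\tau$.

The first lemma is isoperimetric. It says that a density concentrated on a tiny set has a large gradient in the norm $\|\cdot\|_*$.

**Lemma 13.** *Let $K=C^8$ and $\ln M\ge K^{39}$. No smooth probability density $\sigma$ on $\mathbb T$ satisfies all of*
$$\sigma\le M,\qquad\operatorname{Ent}\sigma\ge0.95\ln M,\qquad\int_{\sigma>0}\sigma\|\nabla\ln\sigma\|_*^4\le K^4 .$$

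*Proof.* Suppose that $\sigma$ does. Write $v_s=\nabla\ln\sigma_s$. The vector $v_s(x)=P_s(\sigma\nabla\ln\sigma)(x)/P_s\sigma(x)$ is an average of values of $\nabla\ln\sigma$. By Jensen's inequality, $\int\sigma_s\|v_s\|_*^4\le K^4$. In particular, $I(\sigma_s)\le K^2$ for all $s>0$.

*Step 1: a time at which the Hessian is small and the gradient is not.* By the second identity in (3), some $s\in[1,K^{36}+1]$ has
$$\int\sigma_s\|\nabla^2\ln\sigma_s\|_F^2\le K^{-34}.\tag5$$
Fix this $s$ and write $v=v_s$. All probabilities and expectations below refer to $\sigma_s$.

By the first identity in (3), $\operatorname{Ent}\sigma_s\ge0.95\ln M-K^{38}\ge0.9\ln M$. Since $\sigma_s\le M$, it follows that $\Pr[\sigma_s\le\sqrt M]\le0.2$. Hence $\int\sqrt{\sigma_s}\le\sqrt{0.2}+M^{-1/4}\le\frac12$, and (4) gives $\mathbb E|v|^2\ge3$.

As $\mathbb E|v|^4\le K^4$, Cauchy–Schwarz gives $\Pr[|v|\ge1]\ge4K^{-4}$. Markov's inequality gives $\Pr[\|v\|_*>K^2]\le K^{-4}$. So by (2), with probability at least $3K^{-4}$,
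$$|v|\le K^2\qquad\text{and}\qquad\|v\|_\Gamma\ge K^{-2}.\tag6$$

*Step 2: integration by parts.* Let $\tau=K^{-2}/2$. Let $\xi$ be a smooth cutoff with values in $[0,1]$ that equals 1 on $[0,K^2]$, vanishes beyond $2K^2$, and has $|\xi'|\le2/K^2$. Define
$$W(v)=\xi(|v|)\sum_{g\in\Gamma}\phi_\tau(\langle g,v\rangle)\,g .$$
We always have $\langle W(v),v\rangle\ge0$, and under (6) we have $\langle W(v),v\rangle\ge K^{-2}$. Thus $\mathbb E\langle W(v),v\rangle\ge3K^{-6}$.

Apply Fact 12 with $B=2K^2$, which is allowed because $\varepsilon=K^{-9}$. It shows that at most $32K^8$ terms contribute to the Jacobian $DW$ at any point. Each contributes nuclear norm at most $2/\tau+2/K^2\le5K^2$. So $DW$ has nuclear norm at most $160K^{10}$. Integrating by parts and using (5),
$$\mathbb E\langle W(v),v\rangle=\int\langle W(v),\nabla\sigma_s\rangle=-\mathbb E\operatorname{tr}\big(DW(v)\,\nabla^2\ln\sigma_s\big)\le160K^{10}\cdot K^{-17}.$$
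This contradicts the lower bound $3K^{-6}$, since $K>100$. ∎

The second lemma says that a density with a $\Gamma$-Lipschitz logarithm is nearly uniform, unless some single direction in $\Gamma$ influences it.

**Lemma 14.** *Let $F:\mathbb T\to[0,C]$ be $\Gamma$-Lipschitz, and let $\rho=e^F/\int e^F$. Suppose that for every $g\in\Gamma$ there is a positive density $\rho^g$ with $\|\rho-\rho^g\|_1\le p$ whose logarithm is $C\varepsilon$-Lipschitz along the direction $g$. Then $d_{TV}(\rho,1)\le0.1$.*

*Proof.* Suppose not. Let $s=C^{-3}$ and $\tau=C^{-2}$. Put $\bar\rho=P_s\rho$, $v=\nabla\ln\bar\rho$ and $u_g=\langle g,v\rangle$. Smoothing preserves the bounds $e^{-C}\le\bar\rho\le e^C$ and the $\Gamma$-Lipschitz property of the logarithm. In particular, $\|v\|_*\le C$. Probabilities and expectations of functions on $\mathbb T$ refer to $\bar\rho$. Define
$$q_g=\Pr[|u_g|\ge2\tau],\qquad q'_g=\Pr[|u_g|\ge\tau].$$
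We will use one of the sets $\{|u_g|\ge\tau\}$ to contradict Lemma 13.

*Step 1: choosing a direction.* By Jensen's inequality and the spectral representation of $P_s$,
$$\int\sqrt{\rho\bar\rho}\ge\int\sqrt\rho\,P_s\sqrt\rho\ge1-\frac s2\int|\nabla\sqrt\rho|^2\ge1-\frac1{8C}.$$
So $d_{TV}(\rho,\bar\rho)\le0.05$, and therefore $d_{TV}(\bar\rho,1)\ge0.05$. By (4), $\mathbb E|v|^2\ge0.01$. By (2), $\mathbb E\|v\|_\Gamma\ge0.01/C$, while $\|v\|_\Gamma\le C$ everywhere. Hence
$$\sum_gq_g\ge\Pr[\|v\|_\Gamma\ge2\tau]\ge C^{-3}.$$
Fact 12 with $B=C$ gives $\sum_gq'_g\le2C^6$. We may therefore fix $g\in\Gamma$ with $0<q'_g\le2C^9q_g$.

*Step 2: $q'_g$ is tiny.* Let $\bar\rho^g=P_s\rho^g$, so that $|\partial_g\bar\rho^g|\le C\varepsilon\bar\rho^g$. Wherever $|u_g|\ge\tau$,
$$\frac\tau2\bar\rho\le|\partial_g\bar\rho|-C\varepsilon\bar\rho\le|\partial_g(\bar\rho-\bar\rho^g)|+C\varepsilon|\bar\rho-\bar\rho^g| .$$
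Integrate, using $\|\partial_gP_sf\|_1\le s^{-1/2}\|f\|_1$. This gives $\tau q'_g/2\le(s^{-1/2}+1)p$, so $q'_g\le C^4p$.

*Step 3: $u_g$ has a small gradient.* Gaussian integration by parts gives
$$\partial_g\nabla\bar\rho(x)=s^{-1/2}\,\mathbb E_Z\big[\langle g,Z\rangle\,\nabla\rho(x+\sqrt sZ)\big].$$
The function $F$ is $C$-Lipschitz in the Euclidean norm. So (1) and Jensen's inequality give $P_s(\rho^2)\le e^{2C^2s}\bar\rho^2\le4\bar\rho^2$. As $\|\nabla\rho\|_*\le C\rho$, Cauchy–Schwarz yields $\|\partial_g\nabla\bar\rho\|_*\le2C^{5/2}\bar\rho$. Since $\nabla u_g=\partial_g\nabla\bar\rho/\bar\rho-u_gv$, we obtain
$$\|\nabla u_g\|_*\le2C^{5/2}+C^2\le C^3 .$$

*Step 4: a concentrated density.* Let $\psi=\phi_\tau(u_g)$ and $\sigma=\bar\rho\psi^4/w$, where $w=\int\bar\rho\psi^4\in[q_g,q'_g]$. Wherever $\psi\ne0$, we have $\nabla\ln\sigma=v+4\nabla\psi/\psi$, so
$$|\psi|\,\|\nabla\ln\sigma\|_*\le C+8C^3/\tau\le9C^5 .$$
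It follows that
$$\int_{\sigma>0}\sigma\|\nabla\ln\sigma\|_*^4\le(9C^5)^4\,q'_g/q_g\le C^{32}=K^4 .$$

Next, $\sigma\le M:=e^C/w$, and Step 2 gives $\ln M\ge C^{312}=K^{39}$. Finally, the set $\{\sigma>0\}$ has uniform measure at most $e^Cq'_g\le e^{2C}w$. Hence
$$\operatorname{Ent}\sigma\ge\ln(1/w)-2C=\ln M-3C\ge0.95\ln M .$$
These three bounds contradict Lemma 13. ∎

### 4.4 The Adversary

**Proof of Proposition 11.** Choose a uniformly random point in the union of the cubes of $A$, and project it to $\mathbb T$. Let $\rho_0$ be the density of the result. Then $\rho_0\le c$.

For $\Gamma\subseteq\Gamma_0$, let $\mathcal L(\Gamma)$ be the set of $\Gamma$-Lipschitz functions $\mathbb T\to[0,C]$; for $\Gamma=\emptyset$, these are the constants. This set is convex, and it is compact in the uniform norm. It shrinks when elements are removed from $\Gamma$. Define
$$\Psi(F)=\int F\rho_0-\ln\int e^F,\qquad G(\Gamma)=\max_{F\in\mathcal L(\Gamma)}\Psi(F).$$
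Taking $F=0$ shows $G\ge0$. The variational formula for entropy gives $G\le\operatorname{Ent}\rho_0\le\ln c$.

*Choosing $\Gamma$.* Start with $\Gamma=\Gamma_0$. As long as removing some element decreases $G$ by at least $p^2/2$, remove it. At most $J$ elements are removed, so the final set $\Gamma$ is nonempty.

Let $F$ attain $G(\Gamma)$, and let $\rho=e^F/\int e^F$. First-order optimality gives
$$\int F'(\rho_0-\rho)\le\int F(\rho_0-\rho)=\Psi(F)-\operatorname{Ent}\rho\le\ln c\qquad\text{for all }F'\in\mathcal L(\Gamma).\tag7$$

*The density $\rho$ is nearly uniform.* For $g\in\Gamma$, let $F^g$ attain $G(\Gamma\setminus\{g\})$, and let $\rho^g=e^{F^g}/\int e^{F^g}$. Since $\|g\|_{\Gamma\setminus\{g\}}\le\varepsilon$, the function $\ln\rho^g$ is $C\varepsilon$-Lipschitz along $g$. By the stopping rule and the first inequality in (7),
$$\frac{p^2}2>\Psi(F)-\Psi(F^g)\ge\int(F-F^g)\rho-\ln\int e^F+\ln\int e^{F^g}=\int\rho\ln\frac\rho{\rho^g}.$$
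Pinsker's inequality gives $\|\rho-\rho^g\|_1\le p$. By Lemma 14, $d_{TV}(\rho,1)\le0.1$.

*Finding compatible pairs.* Let $A'\subseteq A$ be any set with $|A'|\ge0.9|A|$. Let $\hat A'\subseteq\mathbb T$ be the projection of its cubes. With $\gamma=1/24$, define
$$d(x)=\inf\{\|z\|_\Gamma:x+z\in\hat A'\},\qquad S=\{d<\gamma\},\qquad F'=C\max\{\gamma-d,0\}.$$
Then $F'\in\mathcal L(\Gamma)$. Moreover, $\int F'\rho_0\ge0.9C\gamma$ and $\int F'\rho\le C\gamma\int_S\rho$. By (7),
$$\int_S\rho\ge0.9-\frac{\ln c}{C\gamma}\ge0.8 .$$
So $S$ has uniform measure at least $0.7$, and there is a point $x$ with $x,x+b\in S$.

This gives $y_1,y_2\in\hat A'$ such that, for every $g\in\Gamma$, the value $\langle g,y_2-y_1\rangle$ is within $2\gamma=1/12$ of $1/2$ modulo 1. Passing to the centers of their cubes changes this value by at most another $1/12$. Thus $A'$ contains a $\Gamma$-compatible pair.

Consequently, a maximal matching of $\Gamma$-compatible pairs in $A$ leaves fewer than $0.9|A|$ vertices uncovered. It has at least $|A|/20$ edges. ∎

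**Proof of Theorem 2.** Let $m$ be the largest odd integer with $(12m)^m\le n$, so $m=\Theta(\log n/\log\log n)$. The adversary maintains a *live* set, initially $\mathcal G$. As long as more than $J$ elements are live, it applies Proposition 11 to the live set and the algorithm's largest color class. It presents the resulting matching and replaces the live set by $\Gamma$.

The game lasts at least $|\mathcal G|/J-1$ rounds, each with at least $N/20c$ edges. At the end, some $g$ is still live. It was live in every round, so its 3-coloring is proper on all edges. The instance is therefore legal for every $k\ge3$.

We have $|\mathcal G|\ge e^{\varepsilon^2m/2}/32$ and $J\le\exp(3C^{313})$. Since $\log c\le(\log n)^{1/500}$, for large $n$ we have $m\ge20C^{457}$, that is, $\varepsilon^2m/4\ge5C^{313}$. By Fact 8, the competitive ratio is at least
$$\frac{|\mathcal G|/J-1}{20c}\ge e^{\varepsilon^2m/4}=\exp\Big(\frac m{4C^{144}}\Big)=n^{\Omega(1/(\log^{144}c\,\cdot\,\log\log n))}.\qquad∎$$

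## 5 Conclusions

Additional colors make competitive recoloring possible on all graphs. For $k=n^{o(1)}$, subpolynomially many colors give a subpolynomial ratio. For $k\ge3$, however, the number of colors and the ratio cannot both be polylogarithmic. Three questions remain.

- For fixed $k\ge3$, our exponents differ by a polynomial in $\log c$ and a factor $\log\log n$. Is $R_3(n,c)=n^{\Theta(1/\log c)}$?
- Our adversaries are adaptive. Can randomization do substantially better against an oblivious adversary?
- What trade-off is possible in polynomial time, or with only an oracle for static coloring?
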